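\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\F{\mathbb{F}} \def\C{\mathbb{C}} \def\Z{\mathbb{Z}}
\def\cH{\mathcal{H}} \def\cL{\mathcal{L}} \def\cA{\mathcal{A}} \def\cC{\mathcal{C}}
\def\GL{\mathrm{GL}} \def\Ind{\mathrm{Ind}} \def\End{\mathrm{End}}
\def\res{\mathrm{res}} \def\tr{\mathrm{tr}} \def\Tab{\mathrm{Tab}}
\def\eps{\varepsilon}

\title{Relations and an RSK correspondence for the\\ unipotent Hecke algebras of finite reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A unipotent Hecke algebra is the endomorphism algebra of a module induced from a linear character of a maximal unipotent subgroup. For $\GL_n(\F_q)$, Thiem indexed its standard basis, gave an RSK correspondence and computed weight multiplicities, and noted that no presentation was known. We extend these results to finite reductive groups of every type, assuming a connected center only for the RSK correspondence. We also determine the multiplication: the unipotent Hecke algebras of a group are the corners of one algebra, which we present over $\Z[1/p,\zeta_p]$ by merges, splits and crossings. For $\GL_n$ all coefficients are explicit symmetric functions, and the inducing module may have any dimension.
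\end{abstract}

\section{Introduction}

Two Hecke algebras of a finite reductive group have been studied since the 1960s. Yokonuma's algebra \cite{Yo} contains the group algebra of a torus, and is described over it by braid and quadratic relations. The Gelfand--Graev algebra \cite{St} is commutative, and is described by the semisimple classes of the dual group \cite{Cu,LS}. This paper treats the algebras that lie between them.

Let $G$ be a finite reductive group in characteristic $p$, and let $U$ be a maximal unipotent subgroup. A $U$-module $M$ has a \emph{Hecke algebra}
$$\cH(G,U,M)=\End_G(\Ind_U^G(M)).$$
Each Frobenius-stable set $I$ of simple roots gives a linear character $\psi_I$ of $U$, with idempotent $e_I$, and a Levi subgroup $L_I$. Over a coefficient ring $R$, put
$$\cH_I=e_IRGe_I,\qquad \cL_I=e_IRL_Ie_I,\qquad \cA=\bigoplus_{I,J}e_IRGe_J.$$
The $\cH_I=\cH(G,U,\psi_I)$ are the \emph{unipotent Hecke algebras}. The subalgebra $\cL_I$ is the Gelfand--Graev algebra of $L_I$, so it is commutative.

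For $G=\GL_n(\F_q)$ and $R=\C$, Thiem \cite{Th1} indexed the double coset basis of $\cH_I$ by matrices of polynomials, matched these matrices with pairs of tableaux, and decomposed the irreducible modules under $\cL_I$. We prove the following.

\begin{enumerate}
\item[(a)] For every $G$, the double coset basis of $e_IRGe_J$ is indexed by pairs consisting of a double coset in the Weyl group and a semisimple class of a dual Levi subgroup (Theorem \ref{basis}).
\item[(b)] For every $G$ and every commutative $\Z[1/p,\zeta_p]$-algebra $R$, the algebra $\cA$ is generated over the $\cL_I$ by merges, splits and crossings, with seven families of explicit defining relations (Theorem \ref{pres}).
\item[(c)] For every $G$, the weight multiplicities of the irreducible complex $\cH_I$-modules are dimensions of fixed spaces for relative Weyl groups (Theorem \ref{weights}). If the center is connected, there is an RSK correspondence
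$$\{\text{double coset basis of }\cH_I\}\longleftrightarrow\{\text{pairs of tableaux of equal shape and weight }I\},$$
which for $\GL_n$ is that of \cite{Th1} (Theorem \ref{RSK}).
\item[(d)] For $\GL_n$, the relations can be written with symmetric functions over $\Z[1/p]$ (Corollary \ref{GL}), and the basis and the RSK correspondence extend to $\cH(G,U,M)$ for all $M$ (Theorem \ref{allM}).
\end{enumerate}

Section 2 collects notation and the published results that we use. Section 3 proves (a). Section 4 proves (b) up to the value of one coefficient, which Section 5 computes. Sections 6 and 7 prove (c) and (d).

The question raised in \cite{Th1} concerns a presentation of a single $\cH_I$, whereas (b) presents them all together. Theorem \ref{dense} explains this choice: a single $\cH_I$ need not be generated by double coset elements that move a bounded number of blocks. In (c), the correspondence is an insertion algorithm when the Weyl groups involved have type $A$ or $B$, as for general linear, general unitary and odd special orthogonal groups. In the other types we build it from Kazhdan--Lusztig cells and a choice made once for each Weyl group. We do not treat the Suzuki and Ree groups.

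The closest earlier work is the following. For Chevalley groups, \cite{Th2} gives an algorithm for multiplying double coset elements. For unitary groups, \cite{TV} decomposes $\Ind_U^G(\psi_I)$ by tableaux. Presentations were known for $I=\emptyset$ \cite{Yo,Ju}, and the Gelfand--Graev algebra is determined integrally in \cite{He,LS}. The relation between these modules and $q$-Schur algebras is studied in \cite{DG}. Part (a) and the weight formula follow quickly from Harish-Chandra theory; the main new results are (b), the correspondence in (c), and (d). Relations of the same general form as ours occur for the $q$-Schur category \cite{Br} and for Eisenstein series \cite{KSSY}. Our crossings are normalized by their effect on Whittaker vectors, as in Shahidi's theory of local coefficients \cite{Sh}. This normalization removes all Gauss sums from the relations.

\section{Preliminaries: Weyl groups, Gelfand--Graev algebras, and the dual group}

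\noindent\textbf{Weyl groups.} Let $\mathbf G$ be a connected reductive group over $\F_q$, with Frobenius map $F$. Fix an $F$-stable Borel subgroup $\mathbf{TU}$ with $F$-stable maximal torus $\mathbf T$, and let $\Delta$ be the set of simple roots. Ordinary type denotes $F$-fixed points, so $G=\mathbf G^F$. Put $N=N_{\mathbf G}(\mathbf T)^F$ and $W=N/T$. For $w$ in $W$ or $N$, let $\ell(w)$ be the number of \emph{inversions} of $w$, that is, of positive roots of $\mathbf G$ which $w$ makes negative. A product is \emph{reduced} if $\ell$ is additive on it.

The letters $I,J,K$ always denote $F$-stable subsets of $\Delta$. Write $I\lessdot J$ if $I\subset J$ and $J\setminus I$ is one $F$-orbit. Let $P_I=L_IU_I$ be the standard parabolic subgroup, and let $w_I$ be the longest element of its Weyl group $W_I$. For $I\subseteq J$, put
$$n_{JI}=w_Jw_I.$$
This is the longest element of $W_J$ that is positive on $I$. It maps $I$ onto a subset $I'$ of $J$, and $n_{JI}^{-1}=n_{JI'}$. Its inversions are the positive roots of $\mathbf L_J$ outside $\mathbf L_I$. Call it \emph{elementary} if $I\lessdot J$. The next lemma is standard (see \cite{BH}).

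\begin{lemma}\label{ribbon}
Suppose $wK\subseteq\Delta$ and $K\lessdot J$, and put $n=n_{JK}$. If $w$ is positive on $J$, then $w\cdot n^{-1}$ is reduced. Otherwise $w=(wn^{-1})\cdot n$ is reduced. Hence $w$ is a reduced product of elementary elements, each starting at the subset where the previous one ends.
\end{lemma}

\begin{proof}
In the first case $w$ is minimal in $wW_J$. In the second, $w$ sends $J\setminus K$ to negative roots outside the span of $wK$. So every inversion of $n$ is an inversion of $w$.
\end{proof}

Let $W_{IJ}$ be the set of minimal representatives of $W_I\backslash W/W_J$, and for $w\in W_{IJ}$ put $J_w=J\cap w^{-1}I$. By \cite[\S2.7]{Ca},
\begin{equation}\label{kil}
W_J\cap w^{-1}W_Iw=W_{J_w},
\end{equation}
and $awb$ is reduced whenever $b\in W_J$ and $a\in W_I$ is positive on $wJ_w$.

\medskip
\noindent\textbf{Lifts and linear characters.} Fix an $F$-stable pinning $(u_\alpha)_{\alpha\in\Delta}$, and let $\dot w\in N$ be the Tits lift of $w$. By \cite[\S9.3]{Sp}, these lifts are multiplicative on reduced products. Moreover, if $wJ\subseteq\Delta$, then conjugation by $\dot w$ sends $u_\alpha$ to $u_{w\alpha}$ for $\alpha\in J$, and sends the lifts of $W_J$ to those of $W_{wJ}$. We use only these properties, so for $\GL_n$ we may take permutation matrices instead.

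Let $R=\Z[1/p,\zeta_p]\subset\C$, and fix a nontrivial character $\psi:\F_q\to R^\times$. If $u\in U$ equals $\prod u_\alpha(a_\alpha)$ modulo the non-simple root subgroups, put $\psi_I(u)=\psi(\sum_{\alpha\in I}a_\alpha)$. Every linear character that depends only on the $a_\alpha$ has this form for some pinning. Apart from a few groups with $q\le3$, these are all the linear characters of $U$ \cite[\S8.1]{Ca}. Put
$$e_I=\frac1{|U|}\sum_{u\in U}\psi_I(u^{-1})u,\qquad \eps_I=\frac1{|U_I|}\sum_{u\in U_I}u.$$
The $e_I$ are orthogonal idempotents, so $\cA=eRGe$ with $e=\sum_Ie_I$. Endomorphisms act on the right. The \emph{standard basis} of $e_IRGe_J$ is
$$\{e_Ige_J:g\in N_{IJ}\},\qquad\text{where}\quad N_{IJ}=\{g\in N:e_Ige_J\ne0\}.$$
Let $\tau(h)$ be $|U|$ times the coefficient of $1$ in $h$. It is a trace. Since $|U\cap gUg^{-1}|=q^{-\ell(g)}|U|$,
\begin{equation}\label{orth}
\tau(e_Ige_J\cdot e_Jg_1^{-1}e_I)=
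\begin{cases}q^{-\ell(g)},&g=g_1,\\0,&g\ne g_1,\end{cases}
\qquad g,g_1\in N_{IJ}.
\end{equation}

\medskip
\noindent\textbf{Gelfand--Graev algebras.} The algebra $\cL_K=e_KRL_Ke_K$ is commutative, with basis $\{e_Kve_K:v\in V_K\}$, where
$$V_K=\{\dot n_{KJ}z:J\subseteq K,\ z\in Z(\mathbf L_J)^F\}$$
(see \cite{St} and \cite[\S8.1]{Ca}). If $wK\subseteq\Delta$, conjugation of $L_K$ by $\dot w$ gives an isomorphism $y\mapsto w(y)$ from $\cL_K$ to $\cL_{wK}$.

Let $G^*$ be the Deligne--Lusztig dual group, with Weyl group identified with $W$. Let $\cC_I$ be the set of semisimple conjugacy classes of $L_I^*$. A class $t\in\cC_I$ determines a class $t^J\in\cC_J$ if $I\subseteq J$, and a class $wt\in\cC_{wI}$ if $wI\subseteq\Delta$. We write $wt$ only in this situation. We also use $t$ for an element of the class, and $C(t)$ for its centralizer in $L_I^*$. Put
$$\omega(t)=|C(t)|_p/|C(t)|_{p'}.$$
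We use the following facts, which hold for any center (\cite[Chapter 14]{DM}, \cite[Chapters 2 and 3]{GM}).
\begin{enumerate}
\item[(G1)] The Gelfand--Graev module of $L_I$ is multiplicity free. It has exactly one constituent $\chi_t$ in the Lusztig series of each $t\in\cC_I$, and $\chi_t(1)=|L_I|_{p'}\,\omega(t)$.
\item[(G2)] Harish-Chandra induction maps the series of $t$ into the series of $t^J$, and conjugation by $\dot w$ maps $\chi_t$ to $\chi_{wt}$.
\end{enumerate}
Thus $\C\otimes\cL_I$ is the algebra of functions on $\cC_I$. Its primitive idempotent $\delta_t$ satisfies $\tau(\delta_t)=\omega(t)$, so $\tau$ is nondegenerate on $\cL_I$. The module $\C G\delta_t$ is Harish-Chandra induced from $\chi_t$.

\section{An indexing for the standard basis in every type}

For $I\subseteq J$, define the \emph{merge} and the \emph{split}
$$m_{JI}=e_J\dot n_{JI}e_I,\qquad s_{IJ}=q^{\ell(n_{JI})}e_I\dot n_{JI}^{-1}e_J.$$
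For $wI\subseteq\Delta$, put
$$X_{w,I}=e_{wI}\dot we_I,\qquad \bar X_{w,I}=e_I\dot w^{-1}e_{wI}.$$
We omit subscripts that are determined by the context. The following is an integral form of Rodier's heredity theorem \cite{Ro}.

\begin{lemma}\label{rodier}
Left multiplication by $m_{JI}$ is a bijection $e_IRL_I\to e_JRL_J\eps_I$. Right multiplication by $s_{IJ}$ is a bijection $RL_Ie_I\to\eps_IRL_Je_J$. In particular,
$$e_JRL_Je_I=m_{JI}\cL_I\qquad\text{and}\qquad e_IRL_Je_J=\cL_Is_{IJ}$$
are free $\cL_I$-modules of rank one.
\end{lemma}

\begin{proof}
Working in $L_J$, we may assume $J=\Delta$. The double cosets $U\dot aP_I$ are indexed by the $a\in W$ that are positive on $I$. Suppose $a^{-1}\alpha$ is a root of $\mathbf U_I$ for some $\alpha\in\Delta$. The same then holds on the $F$-orbit of $\alpha$. So $\psi_\Delta$ is nontrivial on $U\cap\dot aU_I\dot a^{-1}$, and $e_\Delta\dot aRL_I\eps_I=0$.

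If there is no such $\alpha$, then $a$ makes all roots of $\mathbf U_I$ negative, so $a=n_{\Delta I}$. In this case $U\dot aP_I=U_{aI}\dot aL_IU_I$ with uniqueness of expression, and $\dot a$ carries $\psi_I$ on $U\cap L_I$ to $\psi_\Delta$ on $U\cap L_{aI}$. This proves the first claim. The second follows by applying $g\mapsto g^{-1}$ and replacing $\psi$ by $\psi^{-1}$.
\end{proof}

\begin{theorem}\label{basis}
The map
$$\bigoplus_{w\in W_{IJ}}\cL_{J_w}\longrightarrow e_IRGe_J,\qquad (y_w)\mapsto\sum_wm_{I,wJ_w}X_{w,J_w}\,y_w\,s_{J_w,J}$$
is an isomorphism of $R$-modules. The map
$$(w,v)\mapsto g(w,v)=\dot n_{I,wJ_w}\,\dot w\,v\,\dot n_{J,J_w}^{-1}\qquad(w\in W_{IJ},\ v\in V_{J_w})$$
is a bijection onto $N_{IJ}$. Thus a choice of bijections $V_K\leftrightarrow\cC_K$ gives a bijection
$$N_{IJ}\longleftrightarrow M_{IJ}=\{(w,r):w\in W_{IJ},\ r\in\cC_{J_w}\}.$$
\end{theorem}

\begin{proof}
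Fix $w$ and put $K=J_w$. The bijection of cosets behind the Mackey formula \cite[Chapter 5]{DM} says that $a\otimes b\mapsto a\dot wb$ is an isomorphism
$$RL_I\eps_{wK}\otimes_{RL_K}\eps_KRL_J\longrightarrow\eps_IR[P_I\dot wP_J]\eps_J,$$
where $L_K$ acts on the first factor through $\dot w$. Multiply by $e_I$ and $e_J$, apply Lemma \ref{rodier} to both factors, and sum over $w$. This gives the first claim.

We have $U_{wK}\cap L_I\subseteq\dot wU_J\dot w^{-1}$ and $U_K\cap L_J\subseteq\dot w^{-1}U_I\dot w$, so $\eps_{wK}\dot w\eps_K=\eps_I\dot w\eps_J$. Also, the lifts preserve the characters of $U\cap L_K$ and $U\cap L_{wK}$. Hence the outer idempotents absorb the inner ones, and
\begin{equation}\label{std}
m\,X_w\,(e_Kve_K)\,s=q^{\ell(n_{JK})}\,e_I\,g(w,v)\,e_J.
\end{equation}
The second claim follows. The sets $V_K$ and $\cC_K$ have the same size, since both index bases of $\C\otimes\cL_K$.
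\end{proof}

\noindent\textbf{Remarks.} For $\GL_n$, the element $w$ is a matrix $(d_{ij})$ of nonnegative integers, and $L^*_{J_w}=\prod\GL_{d_{ij}}(\F_q)$. Taking characteristic polynomials identifies $M_{II}$ with the polynomial matrices of \cite{Th1}. We then use the bijections $V_K\leftrightarrow\cC_K$ given there.

There is an explicit choice whenever $\Delta$ lies in a basis $\hat\Delta$ of the character lattice of $\mathbf T$ that $F$ permutes. This includes all adjoint groups. Let $f_\alpha$, for $\alpha\in\hat\Delta$, be the orbit sum of the dual basis vector under the Weyl group of $\mathbf L_K^*$. These functions are coordinates on the variety of semisimple classes of $\mathbf L_K^*$, subject only to $f_\alpha\ne0$ for $\alpha\notin K$. Centralizers are connected, so $\cC_K$ is the set of rational points. Choose one $\alpha$ from each $F$-orbit. Send $\dot n_{KJ}z$ to the class with $f_\alpha=0$ for $\alpha\in J$ and $f_\alpha=\alpha(z)$ otherwise.

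\medskip
The product defining $g(w,v)$ is reduced, and (\ref{std}) has an analogue for $\bar X_w$ and $g(w,v)^{-1}$. So (\ref{orth}) gives, for $w,w'\in W_{IJ}$, $y\in\cL_{J_w}$ and $z\in\cL_{J_{w'}}$,
\begin{equation}\label{pair}
\tau\big((mX_wys)(mz\bar X_{w'}s)\big)=
\begin{cases}q^{-\ell(w)}\tau(yz),&w=w',\\0,&w\ne w',\end{cases}
\end{equation}
where the two factors lie in $e_IRGe_J$ and $e_JRGe_I$. The case of nested subsets and $w=w'=1$ is
\begin{equation}\label{mys}
\tau(m_{JI}\,y\,s_{IJ})=\tau(y),\qquad y\in\cL_I.
\end{equation}

\section{A presentation by merges, splits and crossings}

The coefficients in the relations come from the dual group. For $I\subseteq J$, define linear maps $\res:\C\otimes\cL_J\to\C\otimes\cL_I$ and $\tr:\C\otimes\cL_I\to\C\otimes\cL_J$ by
$$\res(y)(t)=y(t^J),\qquad \tr(\delta_t)=\frac{\omega(t)}{\omega(t^J)}\,\delta_{t^J}.$$
The map $\res$ is the Curtis homomorphism \cite{Cu,BK}. If $wI\subseteq\Delta$, let $\mathbf U_w^*$ be the product of the root subgroups of $\mathbf G^*$ for the inversions of $w$. It is normalized by $\mathbf L_I^*$. Put
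$$c_{w,I}(t)=|C_{U_w^*}(t)|^{-1},\qquad t\in\cC_I.$$

\begin{theorem}\label{pres}
The maps $\res$ and $\tr$ preserve the $R$-forms, and $c_{w,I}$ is a unit of $\cL_I$. The $R$-algebra $\cA$ has a presentation with generators
$$y\in\cL_I,\qquad m_{JI},\ s_{IJ}\quad(I\subseteq J),\qquad x_{w,I}\quad(wI\subseteq\Delta)$$
and the following relations.
\begin{enumerate}
\item[(R1)] The map from $\bigoplus_I\cL_I$ is a unital algebra homomorphism, $m_{II}=s_{II}=x_{1,I}=e_I$, and
$$m_{JI}=e_Jm_{JI}e_I,\qquad s_{IJ}=e_Is_{IJ}e_J,\qquad x_{w,I}=e_{wI}x_{w,I}e_I.$$
\item[(R2)] $m_{KJ}m_{JI}=m_{KI}$ and $s_{IJ}s_{JK}=s_{IK}$. If $vw$ is reduced, then $x_{v,wI}x_{w,I}=x_{vw,I}$.
\item[(R3)] For $y\in\cL_J$,
$$y\,m_{JI}=m_{JI}\,\res(y),\qquad s_{IJ}\,y=\res(y)\,s_{IJ},\qquad x_{w,J}\,y=w(y)\,x_{w,J}.$$
\item[(R4)] $x_{w,J}m_{JI}=m_{wJ,wI}x_{w,I}$ and $s_{wI,wJ}x_{w,J}=x_{w,I}s_{IJ}$.
\item[(R5)] $m_{J,wI}x_{w,I}=m_{JI}$ and $x_{w,I}s_{IJ}=s_{wI,J}$, for $w\in W_J$.
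\item[(R6)] $m_{JI}\,y\,s_{IJ}=\tr(y)$, for $y\in\cL_I$.
\item[(R7)] $\displaystyle s_{IK}m_{KJ}=\sum_{w\in W_K\cap W_{IJ}}m_{I,wJ_w}\,x_{w,J_w}\,c_{w,J_w}\,s_{J_w,J}$.
\end{enumerate}
It is enough to impose (R4)--(R6) for $I\lessdot J$, and (R7) for $I\lessdot K$ and $J\lessdot K$. The presentation remains valid over every commutative $R$-algebra.
\end{theorem}

For example, if $K$ is one $F$-orbit and $I=J=\emptyset$, then (R7) reads $sm=1+xc$. With (R5) it gives $(1+xc)(x-1)=0$. This is a form of the quadratic relation of \cite{Ju} for Yokonuma's algebra.

\begin{proof}
Steps (a)--(c) verify the relations in $\cA$, and steps (d)--(f) show that they suffice.

\medskip
(a) \emph{Merges and splits.} The product $n_{KJ}n_{JI}=n_{KI}$ is reduced, $e_K\dot n_{KJ}e_J=e_K\dot n_{KJ}\eps_J$, and $\eps_J\dot n_{JI}e_I=\dot n_{JI}e_I$. This gives (R2) for $m$, and the argument for $s$ is the same.

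Let $y\in\cL_J$. By Lemma \ref{rodier}, $ym=my'$ and $sy=y''s$ for unique $y',y''\in\cL_I$. By the same lemma, $m\delta_t$ spans $e_J\C L_J\delta_t$. So the module Harish-Chandra induced from $\chi_t$ to $L_J$ has exactly one constituent in common with the Gelfand--Graev module, and it occurs once. By (G2) this constituent is $\chi_{t^J}$. Hence $y'=\res(y)$. For $z\in\cL_I$, equation (\ref{mys}) gives
$$\tau(zy'')=\tau(mzs\,y)=\tau(y\,mzs)=\tau(\res(y)z).$$
So $y''=\res(y)$, and $z\mapsto mzs$ is adjoint to $\res$ under $\tau$. Since $\tau(\delta_t)=\omega(t)$, this adjoint is $\tr$. This proves (R6), the first two relations of (R3), and the integrality of $\res$ and $\tr$.

\medskip
(b) \emph{Crossings.} If $wJ\subseteq\Delta$, then $Z=\eps_{wJ}\dot w\eps_J$ satisfies $Zl=(\dot wl\dot w^{-1})Z$ for $l\in L_J$, and $X_{w,I}=Ze_I$ for $I\subseteq J$. So the $X_{w,I}$ satisfy (R3) and (R4). If $vw$ is reduced, then
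$$U_{wI}=(U_{wI}\cap\dot v^{-1}U_{vwI}\dot v)\,(U_{wI}\cap\dot wU_I\dot w^{-1}),$$
so they also satisfy (R2). The $\bar X_{w,I}$ satisfy the corresponding relations in the opposite direction.

Right multiplication by $\eps_{wI}\dot w\eps_I$ is an isomorphism $RG\eps_{wI}\to RG\eps_I$, because $p$ is invertible \cite{HL2}. It restricts to a bijection $e_\Delta RGe_{wI}\to e_\Delta RGe_I$. By Lemma \ref{rodier},
$$m_{\Delta,wI}X_{w,I}=m_{\Delta I}\gamma_{w,I}\qquad\text{for a unit }\gamma_{w,I}\in\cL_I.$$
Define the \emph{crossing} $x_{w,I}=X_{w,I}\gamma_{w,I}^{-1}$. Multiplying (R2) and (R4) for $X$ on the left by a merge into $\Delta$ gives
\begin{equation}\label{cocycle}
\gamma_{vw,I}=w^{-1}(\gamma_{v,wI})\,\gamma_{w,I}\quad(vw\text{ reduced}),\qquad \gamma_{w,I}=\res(\gamma_{w,J}).
\end{equation}
Hence the crossings satisfy (R1)--(R4).

Suppose $w\in W_J$. By Lemma \ref{rodier}, $m_{J,wI}x_w=m_{JI}y$ and $x_ws_{IJ}=y's_{wI,J}$ for some $y\in\cL_I$ and $y'\in\cL_{wI}$. Multiplying the first equation by $m_{\Delta J}$ shows that $y=1$. For $z\in\cL_{wI}$ we then have
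$$\tau(zy')=\tau(m\,z\,x_w\,s)=\tau(m\,x_w\,w^{-1}(z)\,s)=\tau(w^{-1}(z))=\tau(z).$$
So $y'=1$, and (R5) holds.

\medskip
(c) \emph{Relation (R7).} The lift of $w^{-1}$ differs from $\dot w^{-1}$ by an element of $T$ that centralizes $\mathbf L_I$. So $\bar X_{w,I}=\bar\gamma_{w,I}\,x_{w^{-1},wI}$ for a unit $\bar\gamma_{w,I}\in\cL_I$. Comparing (R2) and (R4) for $\bar X$ and for $x$ shows that $\bar\gamma$ satisfies (\ref{cocycle}). Therefore so do the units
$$\tilde c_{w,I}=q^{\ell(w)}\gamma_{w,I}\bar\gamma_{w,I}.$$

The element $s_{IK}m_{KJ}$ is supported on $P_K$. By Theorem \ref{basis}, it equals $\sum_wm\,x_wy_w\,s$, with $w\in W_K\cap W_{IJ}$ and $y_w\in\cL_{J_w}$. Fix such a $w$ and let $z\in\cL_{J_w}$. By (\ref{pair}), then (R2) and (R5), and finally (\ref{mys}),
$$\tau(y_wz\,\tilde c_w^{-1})=\tau(s_{IK}m_{KJ}\cdot m_{J,J_w}z\,x_{w^{-1}}s_{wJ_w,I})=\tau(m_{K,J_w}\,z\,s_{J_w,K})=\tau(z).$$
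Hence $y_w=\tilde c_w$, and (R7) holds with $\tilde c$ in place of $c$. Theorem \ref{coef} shows, using only steps (a)--(c), that $\tilde c=c$.

\medskip
From now on we work in the algebra $\cA'$ defined by the shorter list of relations. By (R2), relations (R4) and (R6) hold in $\cA'$ for all $I\subseteq J$. Call a product
$$m\,x_{w_1}\cdots x_{w_k}\,y\,s$$
a \emph{normal word}, and call $\sum\ell(w_i)$ its length. By (R3) and (R4), a merge can be moved to the left past crossings and elements of the $\cL_I$, and a split can be moved to the right. These moves do not change the $w_i$.

\medskip
(d) \emph{Normal words span $\cA'$.} It suffices to write $s_{IK}m_{KJ}$ as a combination of normal words. Use induction on $K$. We may assume $I\subseteq I'\lessdot K$ and $J\subseteq J'\lessdot K$. Expanding $s_{I'K}m_{KJ'}$ by (R7) gives terms
$$s_{II'}\,m_{I',wK'}\,x_w\,c_w\,s_{K'J'}\,m_{J'J}.$$
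Rewrite $s_{K'J'}m_{J'J}$ by induction, and move the new merge to the left until it combines with $m_{I',wK'}$. The word now begins with a split from $I'$ and a merge into $I'$. Rewrite this pair by induction, and move the new split to the right.

\medskip
(e) \emph{One crossing is enough.} Let $n=n_{JI}$ be elementary, and put $I'=nI$. By (R7),
$$s_{I'J}m_{JI}=x_nc_n+(\text{normal words of length}<\ell(n)).$$
Multiply on the right by $x_{n^{-1},I'}$. By (R5) the left side becomes $s_{I'J}m_{JI'}$, which by (R7) is a sum of normal words of length at most $\ell(n)$. Since $c_n$ is a unit, $x_nx_{n^{-1}}$ is a combination of normal words of length less than $2\ell(n)$.

Now take any normal word. By Lemma \ref{ribbon} we may assume that its crossings are elementary. If their product is reduced, they combine into one crossing. Otherwise, combine them from the left up to the first failure. By Lemma \ref{ribbon}, the word then contains a product $x_wx_{n^{-1}}=x_{wn^{-1}}x_nx_{n^{-1}}$, and this rewriting preserves the length. Substitute for $x_nx_{n^{-1}}$, and move the new merges and splits outward. The result is a combination of shorter normal words. By induction, the words $m_{I,wK}\,x_{w,K}\,y\,s_{KJ}$ span $\cA'$.

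\medskip
(f) \emph{Reduction to the basis.} Suppose $w$ is not minimal in $wW_J$. By Lemma \ref{ribbon} there is a reduced factorization $w=w'n$ with $n\in W_J$ elementary. By (R2), (R3) and (R5),
$$x_w\,y\,s_{KJ}=x_{w'}\,n(y)\,s_{nK,J}.$$
In the same way we can shorten $w$ if it is not minimal in $W_Iw$. So we may assume $w\in W_{IJ}$. Then $K\subseteq J_w$, and (R2), (R4) and (R6) give
$$m_{I,wK}\,x_{w,K}\,y\,s_{KJ}=m_{I,wJ_w}\,x_{w,J_w}\,\tr(y)\,s_{J_w,J}.$$
Thus $\bigoplus_w\cL_{J_w}$ maps onto $e_I\cA'e_J$. The composite map to $e_IRGe_J$ is bijective by Theorem \ref{basis}. Hence $\cA'\cong\cA$. The last assertion follows by base change.
\end{proof}

\section{The coefficients of the Mackey relation}

This section completes the proof of Theorem \ref{pres}.

\begin{theorem}\label{coef}
For $wI\subseteq\Delta$, we have $\tilde c_{w,I}=c_{w,I}$.
\end{theorem}

\noindent\textbf{Cuspidal classes and induction.} Call $t\in\cC_I$ \emph{cuspidal} if it is not of the form $r^I$ with $r\in\cC_K$ and $K\subsetneq I$. Equivalently, $t$ lies in no proper parabolic subgroup of $L_I^*$. This holds exactly when $\chi_t$ is cuspidal. Indeed, $\chi_{r^I}$ occurs in the module induced from $\chi_r$. Conversely, if $\chi_t$ occurs in the module induced from an irreducible character of $L_K$, then that character is some $\chi_r$, by Lemma \ref{rodier}.

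Let $I\subseteq J$, $t\in\cC_I$, $n=n_{JI}$ and $P=P_I^*\cap L_J^*=L_I^*U_n^*$. Put $Q=|C_{U_n^*}(t)|$. The group $C_P(t)$ has order $Q|C(t)|$. It contains the rational points of a parabolic subgroup of the connected centralizer of $t$ in $\mathbf L_J^*$, so it has index prime to $p$ in $C(t^J)$. Inflate $\delta_t$ to the semisimple elements of $P$. Then
\begin{equation}\label{ind}
\Ind_P^{L_J^*}(\delta_t)(t)=|C(t^J):C_P(t)|=Q\,\frac{\omega(t)}{\omega(t^J)},
\qquad\text{so}\qquad \tr(y)=\Ind_P^{L_J^*}(c_{n,I}\,y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{coef}]
Conjugate $t$ in $\mathbf L_I^*$ to an element $t'\in\mathbf T^*$. Then $c_{w,I}(t)=q^{-d}$, where $d$ is the number of inversions $\beta$ of $w$ in $\mathbf G^*$ with $\beta(t')=1$. So $c$ satisfies (\ref{cocycle}), as does $\tilde c$. By Lemma \ref{ribbon}, it suffices to compare them when $t$ is cuspidal and $w=n=n_{JI}$ is elementary.

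By the same lemma, the only elements of $W_J$ mapping $I$ into $\Delta$ are $1$ and $n$. Put $\eta=1$ if $nI=I$ and $nt=t$, and $\eta=0$ otherwise.

Take (R7), with coefficients $\tilde c$, for $s_{nI,J}m_{JI}$. Multiply it on the left by $\delta_{nt}$ and on the right by $\delta_ts_{IJ}$. Since $t$ is cuspidal, $s_{KI}\delta_t=0$ for $K\subsetneq I$. So only the terms $w=n$ and $w=1$ can survive, and (R3), (R5) and (R6) give
$$\frac{\omega(t)}{\omega(t^J)}\,\delta_{nt}s_{nI,J}=(\tilde c_n(t)+\eta)\,\delta_{nt}s_{nI,J}.$$
The element $\delta_{nt}s_{nI,J}$ is nonzero by Lemma \ref{rodier}.

The induced value in (\ref{ind}) counts the cosets $gP$ fixed by $t$ for which the image of $g^{-1}tg$ in $L_I^*$ lies in the class $t$. Let $g\in PwP$ with $w\in W_J\cap W_{II}$. The image of $P\cap gPg^{-1}$ in $L_I^*$ is a proper parabolic subgroup unless $wI=I$. So only $w=1$ and $w=n$ can contribute. The first gives one coset. If $nI=I$, the cosets in $PnP$ are the $u\dot nP$ with $u\in U_n^*$. Exactly $Q$ of them are fixed by $t$, and these are counted if and only if $nt=t$. Hence
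$$Q\,\frac{\omega(t)}{\omega(t^J)}=1+\eta Q.$$
The two displays give $\tilde c_n(t)=1/Q=c_n(t)$.
\end{proof}

\noindent\textbf{Remark.} Let $\bar\Z$ be the ring of algebraic integers, and let $\Lambda$ be $\bar\Z$ with $p$ and the bad primes for $\mathbf G$ inverted. The main theorem of \cite{LS} says that $\Lambda\otimes\cL_I$ is the $\Lambda$-span of the $p$-modular Brauer characters of $L_I^*$. Over $\Lambda$, the presentation therefore involves only these Brauer characters, restriction, parabolic induction, and the permutation characters $c_{w,I}^{-1}$.

\section{An RSK correspondence via weight spaces}

In this section the coefficients are complex. If $V$ is a $G$-module, then $e_IV$ is an $\cH_I$-module. It is the direct sum of the \emph{weight spaces} $\delta_tV$ for $\cL_I$, with $t\in\cC_I$.

\medskip
\noindent\textbf{Weight multiplicities.} The cuspidal support of an irreducible character is unique up to conjugacy \cite[Chapter 6]{DM}. Applied to the characters $\chi_t$, this says that
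\begin{equation}\label{HC}
\text{cuspidal classes $r_1,r_2$ with $r_1^I=r_2^I$ satisfy $r_2=wr_1$ for some $w\in W_I$.}
\end{equation}
For each $\sigma\in\cC_\Delta$, fix a cuspidal class $r_\sigma\in\cC_K$ with $r_\sigma^\Delta=\sigma$. For each $t\in\cC_I$ with $t^\Delta=\sigma$, use (\ref{HC}) to fix $u_t\in W$ with $u_tK\subseteq I$ and $(u_tr_\sigma)^I=t$. Put
$$W_\sigma=\{w\in W:wK=K,\ wr_\sigma=r_\sigma\},\qquad W_t=W_\sigma\cap u_t^{-1}W_Iu_t.$$

\begin{theorem}\label{weights}
The irreducible $G$-modules $V$ with $eV\ne0$ can be labeled $V^{\sigma,\rho}$, with $\sigma\in\cC_\Delta$ and $\rho$ an irreducible $W_\sigma$-module, so that
$$\dim(\delta_tV^{\sigma,\rho})=\begin{cases}\dim(\rho^{W_t}),&t^\Delta=\sigma,\\0,&\text{otherwise.}\end{cases}$$
The irreducible $\cH_I$-modules are the nonzero spaces $e_IV^{\sigma,\rho}$.
\end{theorem}

\begin{proof}
The dimension of $\delta_tV$ is the multiplicity of $V$ in the module induced from $\chi_t$. It is zero unless $V$ lies in the Harish-Chandra series of $\chi_{r_\sigma}$, where $\sigma=t^\Delta$.

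We use the Howlett--Lehrer comparison theorem (\cite{HL1}, \cite[Theorems 3.2.5 and 3.2.7]{GM}). It labels this series, in all split Levi subgroups containing $L_K$, by the irreducible characters of the relative Weyl groups, so that Harish-Chandra induction becomes ordinary induction. The relative Weyl groups in $G$ and in $\dot u_t^{-1}L_I\dot u_t$ are $W_\sigma$ and $W_t$.

By step (a) of Section 4, $\chi_\sigma$ and the conjugate of $\chi_t$ occur once in the modules induced from $\chi_{r_\sigma}$. So their labels are linear characters $\varphi$ and $\varphi_t$. Since $\chi_\sigma$ occurs in the module induced from $\chi_t$, the restriction of $\varphi$ to $W_t$ is $\varphi_t$. Let $V^{\sigma,\rho}$ be the module with label $\rho\otimes\varphi$, and apply Frobenius reciprocity. The last assertion holds for any idempotent in a semisimple algebra.
\end{proof}

\noindent\textbf{Passage to the group $W_\sigma$.} Say that $(w,r)\in M_{IJ}$ has \emph{weights} $t=(wr)^I$ and $t'=r^J$. Both lie over $\sigma=r^\Delta$. Choose a cuspidal $r_0$ with $r_0^{J_w}=r$. By (\ref{HC}), choose $b\in W_J$ and $a\in W_I$ with
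$$bu_{t'}r_\sigma=r_0,\qquad awr_0=u_tr_\sigma,\qquad\text{and put}\qquad z=u_t^{-1}awbu_{t'}\in W_\sigma.$$
For $\GL_n$, this step factors the entries of a polynomial matrix into irreducibles.

\begin{lemma}\label{cosets}
The map $(w,r)\mapsto W_tzW_{t'}$ is a bijection from the elements of $M_{IJ}$ with weights $t,t'$ onto $W_t\backslash W_\sigma/W_{t'}$.
\end{lemma}

\begin{proof}
As $a$ and $b$ vary, $z$ runs over exactly one double coset. Any other choice of $r_0$ is $kr_0$ with $k\in W_{J_w}$, and $awb=(awk^{-1}w^{-1})\,w\,(kb)$. So the map is well defined.

Suppose $(w,r)$ and $(w_1,r_1)$ have the same image. We can then make the choices so that $awb=a_1w_1b_1$. This forces $w=w_1$, and $b_1b^{-1}\in W_{J_w}$ by (\ref{kil}). The element $b_1b^{-1}$ carries the cuspidal class chosen for $r$ to the one chosen for $r_1$. Hence $r=r_1$, and the map is injective.

By Theorem \ref{basis} and (R3), the elements $m\,x_w\delta_r\,s$ with weights $t,t'$ form a basis of $\delta_t\C G\delta_{t'}$. By Theorem \ref{weights} their number is $\sum_\rho\dim(\rho^{W_t})\dim(\rho^{W_{t'}})$, which is the number of double cosets.
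\end{proof}

\noindent\textbf{Tableaux.} Assume now that $\mathbf G$ has connected center. Then the centralizer $\mathbf C$ of $r_\sigma$ in $\mathbf G^*$ is connected. Since $r_\sigma$ is cuspidal, the split part of the center of $\mathbf L_K^*$ is a maximal split torus of $\mathbf C$. So $W_\sigma$ is the Weyl group of $\mathbf C^F$. The subgroup $W_t$ is the pointwise stabilizer of a subtorus, and is therefore parabolic. Fix simple reflections for $W_\sigma$. After multiplying $u_t$ by an element of $W_\sigma$, we may assume that $W_t$ is generated by a set $S_t$ of simple reflections.

An \emph{insertion} for a Weyl group $W'$ consists of sets $\Tab(\rho)$ for the irreducible modules $\rho$, a set $D(P)$ of simple reflections for each $P\in\Tab(\rho)$, and a bijection
$$W'\longrightarrow\bigsqcup_\rho\Tab(\rho)\times\Tab(\rho),\qquad z\mapsto(P(z),Q(z)),$$
with two properties:
\begin{enumerate}
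\item[(i)] for each set $A$ of simple reflections, exactly $\dim(\rho^{\langle A\rangle})$ of the $P\in\Tab(\rho)$ have $D(P)\supseteq A$;
\item[(ii)] $D(P(z))$ and $D(Q(z))$ are the left and right descent sets of $z$.
\end{enumerate}

In type $A$, take standard tableaux and column insertion, with $i\in D(P)$ when $i+1$ lies strictly to the right of $i$. In type $B$, take standard bitableaux. Column insert the positive entries of a signed permutation into one tableau, and row insert the absolute values of the negative entries into the other. Here $i\in D(P)$ if $i+1$ is strictly to the right of $i$ in the same tableau, or if $i$ is in the first tableau and $i+1$ is in the second. Also $0\in D(P)$ if $1$ is in the second tableau. In both types, (i) is Young's rule and (ii) is the usual descent property of insertion.

Every Weyl group has an insertion. Let $[\Gamma]$ be the module of a left cell $\Gamma$ \cite{KL}, normalized so that the longest element gives the trivial module. The right descent set $D(\Gamma)$ is constant on $\Gamma$, and by \cite{KL} and \cite[12.15]{Lu},
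$$\Ind_{\langle A\rangle}^{W'}(1)=\bigoplus_{D(\Gamma)\supseteq A}[\Gamma],\qquad |\Gamma^{-1}\cap\Gamma'|=\langle[\Gamma],[\Gamma']\rangle.$$
Let $\Tab(\rho)$ consist of the pairs $(\Gamma,i)$ with $1\le i\le\langle[\Gamma],\rho\rangle$, and put $D(\Gamma,i)=D(\Gamma)$. The first formula gives (i). By the second, we can match $\Gamma^{-1}\cap\Gamma'$ with the pairs $((\Gamma,i),(\Gamma',j))$ that lie in a common $\Tab(\rho)$. This gives (ii).

Fix an insertion for each irreducible Weyl group, and use their product for $W_\sigma$. A \emph{tableau of shape $(\sigma,\rho)$ and weight $I$} is a pair $(t,P)$ with
$$t\in\cC_I,\qquad t^\Delta=\sigma,\qquad P\in\Tab(\rho),\qquad D(P)\supseteq S_t.$$

\begin{theorem}\label{RSK}
Suppose $\mathbf G$ has connected center. The number of tableaux of shape $(\sigma,\rho)$ and weight $I$ is $\dim(e_IV^{\sigma,\rho})$. For $(w,r)\in M_{IJ}$ with weights $t,t'$, let $z$ be the longest element of its double coset in $W_\sigma$. Then
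$$\begin{array}{ccccc}N_{IJ}&\longrightarrow&M_{IJ}&\longrightarrow&\left\{\begin{array}{c}\text{pairs of tableaux of equal shape}\\\text{and of weights $I$ and $J$}\end{array}\right\}\\[2mm]
g&\mapsto&(w,r)&\mapsto&\big((t,P(z)),(t',Q(z))\big)\end{array}$$
is a bijection.
\end{theorem}

\begin{proof}
The count follows from (i) and Theorem \ref{weights}. An element $z$ is longest in $W_tzW_{t'}$ exactly when its left descent set contains $S_t$ and its right descent set contains $S_{t'}$. Now apply (ii), Lemma \ref{cosets} and Theorem \ref{basis}.
\end{proof}

For $\GL_n$, the group $W_\sigma$ has one symmetric factor for each irreducible polynomial, and our tableaux are standardized column strict tableaux. Column insertion of a longest double coset representative is the insertion of two-line arrays used in \cite{Th1}. So we recover that correspondence, up to exchanging the two tableaux. For $\mathrm{GU}_n$ and $\mathrm{SO}_{2n+1}$, the dual centralizers are products of general linear, unitary and symplectic groups, so only types $A$ and $B$ occur.

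For example, let $G=\mathrm{SO}_5(\F_q)$ and let $I$ be one simple root. The three elements $w\in W_{II}$ have $I_w=I,\emptyset,I$, so $\dim(\cH_I)=2q(q-1)+(q-1)^2$. Three elements of $M_{II}$ lie over $\sigma=1$. Their shapes are the trivial module, one other linear character, and the reflection module of the Weyl group of type $B_2$.

\section{The general linear group}

Let $G=\GL_n(\F_q)$. Identify subsets of $\Delta$ with compositions $\mu$ of $n$, and write $S_\mu$ for the Young subgroup.

\medskip
\noindent\textbf{The relations in symmetric functions.} There are no bad primes, so $\Lambda=\bar\Z[1/p]$. By \cite{LS} (see also \cite{He}),
\begin{equation}\label{helm}
\Lambda\otimes\cL_\mu=\Lambda[z_1^{\pm1},\dots,z_n^{\pm1}]^{S_\mu}\big/\big(f(z_1^q,\dots,z_n^q)-f(z_1,\dots,z_n)\big),
\end{equation}
where $f$ runs over the $S_\mu$-invariants. The value of $f$ at a class is its value at the Brauer lifts of the eigenvalues.

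\begin{corollary}\label{GL}
The algebra $\Lambda\otimes\cA$ is presented by (\ref{helm}) and (R1)--(R7), with the following data. The map $\res$ is induced by inclusion, $w$ permutes the variables, and
$$c_{w,\mu}^{-1}=\prod_{i<j,\ w(i)>w(j)}\Big(1+\frac{z_i}{z_j}+\dots+\frac{z_i^{q-1}}{z_j^{q-1}}\Big).$$
If two adjacent blocks $A$ and $B$ of $\mu$ are merged, and $w$ exchanges these blocks, then
$$\tr(c_{w,\mu}^{-1}f)=\sum_{\pi\in S_{A\cup B}/(S_A\times S_B)}\pi\Big(f\prod_{i\in A,\,j\in B}\frac{z_j-z_i^q}{z_j-z_i}\Big).$$
\end{corollary}

\begin{proof}
Evaluate the first product at a class. The ratios $z_i/z_j$ in it are permuted by the $q$th power map. Each ratio equal to $1$ contributes $q$, and the factors $(\xi^q-1)/(\xi-1)$ of the other ratios $\xi$ have product $1$. This is the value of $c^{-1}$ found in Section 5.

For the second formula we may assume that there are only two blocks. By linearity we may take $f$ to be the character of an algebraic representation of the Levi subgroup. This representation defines a vector bundle on the Grassmannian of $|A|$-planes. By (\ref{ind}), the left side is the Brauer character of the sections of this bundle over the rational points. Let $\mathcal S$ and $\mathcal Q$ be the tautological sub- and quotient bundles. The rational points form the zero scheme of $F^*\mathcal S\to\mathcal Q$, which is reduced and has the expected codimension. Its Koszul complex has class $\prod(1-z_i^q/z_j)$. Weyl's formula for the Euler characteristic divides by $\prod(1-z_i/z_j)$ and sums over $\pi$, which gives the right side.
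\end{proof}

The essential case of (R7) merges blocks of sizes $(a',b')$ and then splits into sizes $(a,b)$. Its terms are indexed by the $2\times2$ matrices $(d_{ij})$ of nonnegative integers with row sums $(a,b)$ and column sums $(a',b')$. Each term splits into $(d_{11},d_{21},d_{12},d_{22})$, crosses the two middle blocks, and merges.

\medskip
\noindent\textbf{Generators for a single algebra.} The algebra $\cA$ is generated by elements that involve at most two adjacent blocks. No bound of this kind holds for its corners.

\begin{theorem}\label{dense}
For every $k\ge2$ there is a composition $\mu$ with $k$ parts that has the following property. Any set of standard basis elements generating $\C\otimes\cH_\mu$ contains one whose polynomial matrix has all $k^2$ entries nonconstant.
\end{theorem}

\begin{proof}
Let $\mathsf r_i$ and $\mathsf c_i$ be the $i$th row sum and column sum, viewed as linear forms on $k\times k$ matrices. Let $E$ be the subspace where $\mathsf r_i=\mathsf c_i$ for all $i$. Suppose that the sum of the entries in a set $A$ of positions equals $\mathsf r_i$ on $E$. The difference of the two forms is then $\sum_j\lambda_j(\mathsf r_j-\mathsf c_j)$, whose coefficient matrix $(\lambda_j-\lambda_l)$ is antisymmetric. These coefficients are nonnegative for $j,l\ne i$, so they vanish there. The difference is thus a multiple of $\mathsf r_i-\mathsf c_i$, and $A$ is row $i$ or column $i$.

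By avoiding finitely many hyperplanes in $E$, we obtain a positive integer matrix $d$ with row and column sums $\mu$, in which only row $i$ and column $i$ have sum $\mu_i$. After scaling $d$, we can choose distinct monic irreducible polynomials $f_{ij}$ of degrees $d_{ij}\ge2$. Let $\sigma$ have characteristic polynomial $\prod f_{ij}$.

Every row meets every column. So exactly two classes of $\cC_\mu$ lie over $\sigma$: the class $t$ of the row products and the class $t'$ of the column products. Hence $\delta_t+\delta_{t'}$ is central, and $\{h:\delta_th\delta_{t'}=0\}$ is a subalgebra. The only element of $M_{\mu\mu}$ with weights $t,t'$ is $(f_{ij})$. By Theorem \ref{basis}, the subalgebra is proper and contains every standard basis element whose degree matrix differs from $d$.
\end{proof}

\noindent\textbf{Modules of any dimension.} The proof of the last theorem uses the mirabolic filtration of \cite{Ze}. For the regular module the decomposition follows from \cite[Theorem 9.11]{Ja} (see also \cite{An}). For a family of characters attached to Schr\"oder paths it is obtained in \cite{Ga} from LLT polynomials.

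\begin{theorem}\label{allM}
Let $M$ be a complex $U$-module of dimension $d$. There are compositions $\mu^1,\dots,\mu^d$ of $n$ such that
$$\Ind_U^G(M)\cong\bigoplus_i\Ind_U^G(\psi_{\mu^i})\qquad\text{and}\qquad\cH(G,U,M)\cong\bigoplus_{i,j}e_{\mu^i}\C Ge_{\mu^j},$$
where the last sum carries matrix multiplication. Thus $\cH(G,U,M)$ has a basis indexed by the triples $(i,a,j)$ with $a\in M_{\mu^i\mu^j}$. Its irreducible module of a given shape has a basis indexed by the pairs $(i,\mathsf P)$, where $\mathsf P$ is a tableau of that shape and of weight $\mu^i$. Theorem \ref{RSK} gives a bijection $(i,a,j)\mapsto((i,\mathsf P),(j,\mathsf Q))$ onto the pairs of equal shape.
\end{theorem}

\begin{proof}
Let $U(k)\subseteq\GL_k(\F_q)$ be the unitriangular group in the first $k$ coordinates, and write $U=U(k)\ltimes Y_k$. We show by descending induction on $k$ that $\Ind_U^G(M)$ is a direct sum of modules $\Ind_U^G(M'\otimes\theta)$, where $M'$ is inflated from $U(k)$ and
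$$\theta(u)=\psi\Big(\sum_{i\ge k}a_iu_{i,i+1}\Big),\qquad a_i\in\{0,1\}.$$
This is clear for $k=n$.

For the inductive step, we may assume that $M'$ is simple. Write $U(k)=U(k-1)\ltimes A$, where the abelian group $A$ is the $k$th column. By Clifford theory, $M'$ is induced from $M''\otimes\xi$. Here $\xi$ is a character of $A$, and $M''$ is a module for its stabilizer $H\subseteq U(k-1)$.

Some $g\in\GL_{k-1}(\F_q)$ carries $\xi$ to the trivial character or to $u\mapsto\psi(u_{k-1,k})$. The group $U(k-1)$ is a Sylow $p$-subgroup of the stabilizer of either character. So we can also arrange that $gHg^{-1}\subseteq U(k-1)$. The element $g$ normalizes $A$ and $Y_k$, and fixes $\theta$ on $Y_k$. Conjugate $\Ind_{HAY_k}^G(M''\otimes\xi\otimes\theta)$ by $g$, and induce first from $gHg^{-1}$ to $U(k-1)$. The result has the required form for $k-1$.

For $k=1$ the summands are of the form $\Ind_U^G(\psi_\mu)$, and comparing dimensions shows that there are $d$ of them. The remaining statements follow from Theorems \ref{basis} and \ref{RSK}.
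\end{proof}

This decomposition fails in general type. For example, the cuspidal unipotent character of $\mathrm{GU}_3(\F_q)$ occurs in some $\Ind_U^G(M)$, but in no $\Ind_U^G(\psi_I)$.

\end{document}
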